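\documentclass[reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\SG}{\operatorname{SG}}

\begin{document}
\title[The joint spectral radius in GCR C*-algebras]{The joint spectral radius in GCR C*-algebras. An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shulman and Turovskii proved that precompact subsets of a GCR C*-algebra satisfy the Berger-Wang formula and are points of continuity of the joint spectral radius. We give a short proof of both statements from textbook facts. No form of the Berger-Wang formula is assumed, not even the one for matrices, and no invariant subspace theorems, radicals or ergodic theory are needed. The main step is to restrict a set of operators to the closure of the space of vectors with bounded orbit.
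\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and preliminaries}

\subsection{Introduction}

The growth of products of elements of a bounded subset $M$ of a Banach algebra can be measured by norms or by spectra. Norms lead to the \textit{joint spectral radius} of Rota and Strang \cite{RS60}, and spectra to the \textit{Berger-Wang radius}:
\[
\rho(M)=\lim_{n\rightarrow\infty}\sup_{a\in M^{n}}\Vert a\Vert^{1/n},\qquad r(M)=\limsup_{n\rightarrow\infty}\sup_{a\in M^{n}}\rho(a)^{1/n}.
\]
Berger and Wang \cite{BW92} showed that the two numbers agree for sets of matrices. Our subject is the following theorem of Shulman and Turovskii \cite[Corollaries 10.30 and 10.31]{TR5}.

\medskip
\textit{If $M$ is a precompact subset of the largest GCR-ideal of a C*-algebra $A$, then $\rho(M)=r(M)$, and $\rho(M_{k})\rightarrow\rho(M)$ whenever bounded sets $M_{k}\subset A$ tend to $M$ in the Hausdorff distance.}
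\medskip

\noindent T. Shulman \cite{Sh19} later showed that continuity at all precompact sets characterizes GCR-algebras.

The proof in \cite{TR5}, which is the only one we know of, has three layers. The first is the operator formula
\begin{equation}
\rho(M)=\max\{r(M),\rho_{e}(M)\} \label{gbw}
\end{equation}
for precompact $M$, where $\rho_{e}$ is the joint spectral radius modulo compact operators. It was obtained in \cite{ST02} for reflexive spaces and in \cite{ST08, ST12} in general. The argument of \cite{ST08} depends on the case of compact operators \cite{ST00} and on Turovskii's invariant subspace theorem for Volterra semigroups \cite{T99}. Another proof, due to Morris \cite{M12}, depends on Thieullen's multiplicative ergodic theorem; see \cite{KST} for the history. The second layer carries (\ref{gbw}) over to GCR-algebras, by a study of quasicompact sets of primitive ideals and two transfinite inductions. The third gives continuity by means of the scattered radical and the radicals built from it.

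The proof below replaces all three layers.

In Section 2 we treat a compact set $M$ of Hilbert space operators with $\rho_{e}(M)<\rho(M)=1$. The case in which $M$ generates a bounded semigroup is easy, and it is the unbounded case that has called for the deep tools. We remove that case. On the closure of the space of vectors with bounded orbit, $M$ always generates a bounded semigroup and still has joint spectral radius $1$ (Lemma \ref{orbit}). This is the main new point. Vectors with bounded orbit are familiar from the matrix theory \cite{BW92, E95}, where they serve an induction on the dimension; here one restriction is enough. The compactness statement that we need (Lemma \ref{comp}) is a simple Hilbert space form of the technique of leading products from \cite{T99} and \cite[Section 6]{ST00}.

In Section 3 we pass to a quotient of the C*-algebra by an ideal that is maximal among those which do not lower $\rho(M)$. This quotient has a faithful irreducible representation, and in the GCR case Section 2 applies to it. The equality of the radii and the continuity then come out together. The same argument gives
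\begin{equation}
\rho(M)=\max\{r(M),\rho(M/J)\} \label{cstar}
\end{equation}
for every precompact subset $M$ and every GCR-ideal $J$ of an arbitrary C*-algebra. In \cite[Corollary 10.29]{TR5} this formula is proved under an additional condition on the space of primitive ideals; see also \cite[Section 4.1]{KST}.

The works just mentioned are cited for credit only. The facts that we use without proof are listed in the next subsection.

\subsection{Preliminaries}

\subsubsection{Radii}

Spaces and algebras are complex, sets are non-empty, and an \textit{ideal} is a closed two-sided ideal. The images of an element $a$ and a set $M$ in the quotient by an ideal $I$ are written $a/I$ and $M/I$. Compactness and convergence refer to the norm topology.

For a bounded subset $M$ of a Banach algebra, let $\Vert M\Vert=\sup_{a\in M}\Vert a\Vert$, let $M^{n}$ be the set of products of $n$ elements of $M$, and let $\SG(M)=\cup_{n\geq1}M^{n}$. If $M$ is compact then so is each $M^{n}$. Clearly $\rho(\overline{M})=\rho(M)$ and $\rho(M^{n})=\rho(M)^{n}$. By submultiplicativity, $\rho(M)=\inf_{n}\Vert M^{n}\Vert^{1/n}$, so that
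\begin{equation}
\rho(M)<1\iff\Vert M^{n}\Vert<1\text{ for some }n\iff\Vert M^{n}\Vert\rightarrow0. \label{less}
\end{equation}
Considering the powers of $a$, we see that
\begin{equation}
\rho(a)^{1/n}\leq r(M)\leq\rho(M)\quad\text{for }a\in M^{n}. \label{triv}
\end{equation}
We write $M_{k}\rightarrow M$ for convergence of bounded sets in the Hausdorff distance. It implies that $M_{k}^{n}\rightarrow M^{n}$ for each $n$. As $\rho(M_{k})\leq\Vert M_{k}^{n}\Vert^{1/n}$, it also implies that
\begin{equation}
\limsup_{k\rightarrow\infty}\rho(M_{k})\leq\rho(M). \label{usc}
\end{equation}

\subsubsection{Operators}

Let $\mathcal{B}(H)$ and $\mathcal{K}(H)$ be the algebras of bounded and of compact operators on a Hilbert space $H$. We write $\Vert\cdot\Vert_{e}$ and $\rho_{e}$ for the norm and the joint spectral radius modulo $\mathcal{K}(H)$. Restriction to a closed invariant subspace does not increase $\Vert\cdot\Vert_{e}$, because compressions of compact operators are compact.

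We need a classical case of continuity of the spectral radius \cite{N51}:
\begin{equation}
\text{if }\Vert T\Vert_{e}<\rho(T)\text{ and }T_{k}\rightarrow T\text{ then }\liminf_{k\rightarrow\infty}\rho(T_{k})\geq\rho(T). \label{new}
\end{equation}
Indeed, by Fredholm theory a point $\lambda\in\sigma(T)$ with $|\lambda|=\rho(T)$ is isolated in $\sigma(T)$. The integral of the resolvent of $T$ over a small circle around $\lambda$ is non-zero. Hence the same holds for $T_{k}$ with large $k$, and the circle surrounds a point of $\sigma(T_{k})$.

\subsubsection{C*-algebras}

Representations are *-representations on Hilbert spaces, and irreducible ones are non-zero. As in \cite{TR5}, a C*-algebra or an ideal is called \textit{GCR} if its image in each of its irreducible representations contains a non-zero compact operator. Besides the functional calculus we use three standard facts about a C*-algebra $A$, all found in \cite{Dix}.

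\begin{enumerate}
\item[(C1)] Injective *-homomorphisms are isometric. Consequently $\Vert a/\cap_{\alpha}I_{\alpha}\Vert=\sup_{\alpha}\Vert a/I_{\alpha}\Vert$ for any family $(I_{\alpha})$ of ideals of $A$.

\item[(C2)] For each non-zero $a\in A$ there is an irreducible representation $\pi$ of $A$ with $\Vert\pi(a)\Vert=\Vert a\Vert$.

\item[(C3)] The restriction of an irreducible representation of $A$ to an ideal is zero or irreducible.
\end{enumerate}

\section{Compact sets of operators}

\subsection{Normalized products}

For a bounded set $M\subset\mathcal{B}(H)$, put $M^{0}=\{1\}$ and
\[
\beta_{n}(M)=\max_{0\leq j\leq n}\Vert M^{j}\Vert.
\]

\begin{lemma}
\label{comp}Let $M\subset\mathcal{B}(H)$ be compact, and let $\Vert M\Vert_{e}<1$. Then the set
\[
E=\{T/c:\ n\geq0,\ T\in M^{n},\ c\geq\beta_{n}(M)\}
\]
is precompact. In particular, if $\SG(M)$ is bounded then it is precompact.
\end{lemma}

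\begin{proof}
Given $\varepsilon>0$, choose $m$ with $\Vert M^{m}\Vert_{e}<\varepsilon$. Cover the compact set $M^{m}$ by finitely many open $\varepsilon$-balls whose centers $F_{i}$ have finite rank. Let $P$ be the orthogonal projection onto the span of the ranges of all $F_{i}$ and $F_{i}^{\ast}$. Then $\Vert(1-P)S\Vert<\varepsilon$ and $\Vert S(1-P)\Vert<\varepsilon$ for $S\in M^{m}$. If $n\geq m$ then each $T\in M^{n}$ lies both in $M^{m}M^{n-m}$ and in $M^{n-m}M^{m}$, whence
\[
\Vert T-PTP\Vert\leq\Vert(1-P)T\Vert+\Vert T(1-P)\Vert\leq2\varepsilon\beta_{n}(M).
\]
So the elements of $E$ with $n\geq m$ are within $2\varepsilon$ of the unit ball of the finite-dimensional space $P\mathcal{B}(H)P$. The others lie in the compact set $[0,1]\cdot\cup_{n<m}M^{n}$. Thus $E$ is totally bounded. For the last assertion take $c=\sup_{n}\beta_{n}(M)$.
\end{proof}

\subsection{Vectors with bounded orbit}

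The vectors $\xi\in H$ for which $\SG(M)\xi$ is bounded form a linear subspace invariant under $M$. We denote its closure by $Z_{M}$. For example, if $M$ consists of one Jordan block with eigenvalue $1$ then $Z_{M}$ is the line of eigenvectors.

\begin{lemma}
\label{orbit}Let $M\subset\mathcal{B}(H)$ be compact, and let $\Vert M\Vert_{e}<1=\rho(M)$. Put $Z=Z_{M}$ and $N=M|_{Z}$. Then

\begin{enumerate}
\item $\Vert N^{m}\Vert\geq1$ for every $m\geq1$;

\item $\SG(N)$ is precompact.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\SG(M)$ is bounded then $Z=H$ and (\ref{less}) applies. Let $\SG(M)$ be unbounded. For $0<t<1$ the sequence $(t^{n}\Vert M^{n}\Vert)_{n\geq0}$ tends to zero, so it attains its maximum at some $n(t)$. With $c_{t}=\Vert M^{n(t)}\Vert$ this means that
\begin{equation}
\Vert M^{j}\Vert\leq t^{n(t)-j}c_{t}\quad\text{for all }j\geq0. \label{max}
\end{equation}
In particular $c_{t}=\beta_{n(t)}(M)$. Also $c_{t}\geq t^{j}\Vert M^{j}\Vert$ for every $j$, so $c_{t}\rightarrow\infty$ and hence $n(t)\rightarrow\infty$ as $t\rightarrow1$.

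Fix $m$. For $t$ close to $1$, choose $S_{t}\in M^{m}$ and $T_{t}\in M^{n(t)-m}$ with $\Vert S_{t}T_{t}\Vert=c_{t}$. By compactness of $M^{m}$ and Lemma \ref{comp}, along some sequence $t\rightarrow1$ we have
\[
S_{t}\rightarrow S\in M^{m}\quad\text{and}\quad T_{t}/c_{t}\rightarrow T.
\]
Then $\Vert ST\Vert=1$. If $k\geq0$ and $U\in M^{k}$, then (\ref{max}) with $j=n(t)-m+k$ gives
\[
\Vert UT\Vert=\lim\Vert UT_{t}\Vert/c_{t}\leq\lim t^{m-k}=1.
\]
So $T$ is a contraction with range in $Z$, and $1=\Vert ST\Vert\leq\Vert S|_{Z}\Vert\leq\Vert N^{m}\Vert$.

(2) The set $N$ is compact and $\Vert N\Vert_{e}<1$. By Lemma \ref{comp}, it is enough to show that $\SG(N)$ is bounded. Suppose that it is not, and let $T_{k}$ be an element of largest norm in $N^{0}\cup\cdots\cup N^{k}$. Then $\Vert T_{k}\Vert\rightarrow\infty$. By Lemma \ref{comp} applied to $N$, a subsequence of $T_{k}/\Vert T_{k}\Vert$ converges to an operator on $Z$ of norm one. This operator vanishes on every vector with bounded orbit. Such vectors are dense in $Z$, a contradiction.
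\end{proof}

\subsection{Products with large spectral radius}

It remains to use the recurrence argument which is usual for precompact semigroups; compare \cite{E95} and \cite[Corollary 6.12]{ST00}.

\begin{theorem}
\label{oper}Let $M\subset\mathcal{B}(H)$ be compact, and let $\rho_{e}(M)<1=\rho(M)$. Then for each $\theta<1$ there is $T\in\SG(M)$ with $\rho(T)>\max\{\theta,\Vert T\Vert_{e}\}$.
\end{theorem}

\begin{proof}
Replacing $M$ by a power, we may assume that $\Vert M\Vert_{e}\leq1/2$. Let $Z$ and $N$ be as in Lemma \ref{orbit}. Then $G=\overline{\SG(N)}$ is compact, $\Vert G\Vert\geq1$ and $\Vert G\Vert_{e}\leq1/2$. Put
\[
G_{1}=\{V\in G:\Vert V\Vert\geq1/\Vert G\Vert\}.
\]

Given $\varepsilon>0$, take $n$ such that $G$ is covered by fewer than $n$ sets of diameter less than $\varepsilon$. By Lemma \ref{orbit}(1), there are $S_{1},\ldots,S_{n}\in N$ with $\Vert S_{n}\cdots S_{1}\Vert\geq1$. All the products $V_{j}=S_{j}\cdots S_{1}$, $1\leq j\leq n$, then belong to $G_{1}$, and $\Vert V_{j}-V_{i}\Vert<\varepsilon$ for some $i<j$. Here $V_{j}=(S_{j}\cdots S_{i+1})V_{i}$. So the continuous function $(U,V)\mapsto\Vert UV-V\Vert$ has infimum zero on the compact set $G\times G_{1}$.

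Hence $UV=V\neq0$ for some $U,V\in G$, and therefore $\rho(U)\geq1>\Vert U\Vert_{e}$. Choose $T_{k}\in\SG(M)$ with $T_{k}|_{Z}\rightarrow U$. By (\ref{new}),
\[
\liminf_{k\rightarrow\infty}\rho(T_{k})\geq\liminf_{k\rightarrow\infty}\rho(T_{k}|_{Z})\geq1.
\]
As $\Vert T_{k}\Vert_{e}\leq1/2$, we can take $T=T_{k}$ with $k$ large.
\end{proof}

\section{The joint spectral radius in C*-algebras}

\subsection{The choice of an irreducible representation}

A C*-algebra is \textit{prime} if any two of its non-zero ideals have non-zero intersection. The next lemma is classical: it is the reason why separable prime C*-algebras are primitive \cite{D60}. We include the usual direct argument.

\begin{lemma}
\label{prime}Let $L_{1},L_{2},\ldots$ be non-zero ideals of a prime C*-algebra $B$. Then some irreducible representation of $B$ vanishes on none of them.
\end{lemma}

\begin{proof}
The ideal $\{x\in B:xL_{n}=0\}$ has zero intersection with $L_{n}$, so it is zero. Put $f(s)=\min\{2s,1\}$ and $g(s)=\max\{2s-1,0\}$ on $[0,1]$; then $fg=g$. We define positive elements $b_{n}\in L_{n}$ of norm one, starting with any such $b_{1}$. Given $b_{n}$, we have $g(b_{n})\neq0$, so there is $y\in L_{n+1}$ with $\Vert g(b_{n})y\Vert=1$. Set $b_{n+1}=g(b_{n})yy^{\ast}g(b_{n})$.

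The elements $e_{n}=f(b_{n})\in L_{n}$ are positive of norm one, and $e_{n}b_{n+1}=b_{n+1}$. As $f(0)=0$, this gives $e_{n}e_{n+1}=e_{n+1}$, whence $e_{k}e_{n+1}=e_{n+1}$ for all $k\leq n$. It follows that $\Vert\sum_{k=1}^{n}2^{-k}e_{k}\Vert=1-2^{-n}$, so $h=\sum_{k=1}^{\infty}2^{-k}e_{k}$ has norm one. By (C2), $\Vert\pi(h)\Vert=1$ for some irreducible representation $\pi$. This forces $\pi(e_{n})\neq0$ for every $n$.
\end{proof}

The passage to the limit along a chain of ideals in the following proof also appears in \cite[Lemma 4.10]{ST12}.

\begin{theorem}
\label{rep}Let $A$ be a C*-algebra, and let $M\subset A$ be compact with $\rho(M)=1$. Then there is an irreducible representation $\pi$ of $A$ such that $\rho(\pi(M))=1$ and $\rho(\pi(M)/L)<1$ for every non-zero ideal $L$ of $\pi(A)$.
\end{theorem}

\begin{proof}
Let $\mathcal{F}$ be the set of ideals $I$ of $A$ with $\rho(M/I)=1$; it contains $0$. Let $K$ be the closure of the union of a chain $(I_{\alpha})$ in $\mathcal{F}$. If $\Vert M^{n}/K\Vert<1$ for some $n$, then the open sets $\{a\in A:\Vert a/I_{\alpha}\Vert<1\}$ form a chain which covers the compact set $M^{n}$. So $\Vert M^{n}/I_{\alpha}\Vert<1$ for some $\alpha$, contrary to (\ref{less}). Thus $K\in\mathcal{F}$, and by Zorn's lemma $\mathcal{F}$ has a maximal element $I$.

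Put $B=A/I$ and $N=M/I$. By (\ref{less}),
\begin{equation}
\Vert N^{n}\Vert\geq1\text{ for all }n,\qquad\Vert N^{n}/L\Vert\rightarrow0\text{ for each ideal }L\neq0\text{ of }B. \label{crit}
\end{equation}
It suffices to find a faithful irreducible representation of $B$.

By (\ref{crit}) and (C1), $B$ is prime. Let $L_{n}$ be the intersection of all ideals $L$ of $B$ with $\Vert N^{n}/L\Vert\leq1/2$. By (C1), $\Vert N^{n}/L_{n}\Vert\leq1/2$, so $L_{n}\neq0$. By (\ref{crit}), each non-zero ideal of $B$ contains some $L_{n}$. Hence the representation given by Lemma \ref{prime} has zero kernel.
\end{proof}

\subsection{The Berger-Wang formula and continuity}

As in \cite[Corollary 4.12]{ST08}, we obtain continuity by perturbing a single product.

\begin{theorem}
\label{main}Let $J$ be a GCR-ideal of a C*-algebra $A$, and let $M\subset A$ be precompact with $\rho(M/J)<\rho(M)$. If $M_{k}\subset A$ are bounded and $M_{k}\rightarrow M$, then
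\[
\lim_{k\rightarrow\infty}r(M_{k})=\lim_{k\rightarrow\infty}\rho(M_{k})=\rho(M).
\]
\end{theorem}

\begin{proof}
Neither the assumptions nor the conclusion change when $M$ is replaced by its closure and the $M_{k}$ are kept. So, after scaling, we may assume that $M$ is compact and $\rho(M)=1$. By (\ref{triv}) and (\ref{usc}), we only have to show that $\liminf r(M_{k})\geq1$.

Let $\pi:A\longrightarrow\mathcal{B}(H)$ be given by Theorem \ref{rep}. Since $\rho(M/J)<1=\rho(\pi(M))$, it does not vanish on $J$. By (C3) and the GCR property, the ideal $L=\pi(A)\cap\mathcal{K}(H)$ of $\pi(A)$ is non-zero. Therefore
\[
\rho_{e}(\pi(M))\leq\rho(\pi(M)/L)<1.
\]
Let $0<\theta<1$. By Theorem \ref{oper}, there are $n$ and $a\in M^{n}$ with
\[
\rho(\pi(a))>\max\{\theta,\Vert\pi(a)\Vert_{e}\}.
\]
Choose $a_{k}\in M_{k}^{n}$ with $a_{k}\rightarrow a$. By (\ref{new}), $\rho(a_{k})\geq\rho(\pi(a_{k}))>\theta$ for all large $k$. For these $k$, (\ref{triv}) gives $r(M_{k})\geq\theta^{1/n}\geq\theta$.
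\end{proof}

\begin{corollary}
\label{formula}The formula $(\ref{cstar})$ holds for every GCR-ideal $J$ and every precompact subset $M$ of a C*-algebra.
\end{corollary}

\begin{proof}
The inequality $\geq$ is clear. If $\rho(M/J)<\rho(M)$, apply Theorem \ref{main} with $M_{k}=M$ for all $k$.
\end{proof}

The last corollary, with $J$ the largest GCR-ideal of $A$, is the theorem of Shulman and Turovskii stated in the introduction. For a GCR-algebra one takes $J=A$.

\begin{corollary}
Let $J$ be a GCR-ideal of a C*-algebra $A$, and let $M\subset J$ be precompact. Then

\begin{enumerate}
\item $\rho(M)=r(M)$;

\item $\rho(M_{k})\rightarrow\rho(M)$ for all bounded sets $M_{k}\subset A$ with $M_{k}\rightarrow M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $\rho(M/J)=0$, so (1) follows from Corollary \ref{formula}. Assertion (2) follows from Theorem \ref{main} if $\rho(M)>0$, and from (\ref{usc}) if $\rho(M)=0$.
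\end{proof}

\end{document}
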